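\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\underline{k}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Fe}{\mathsf{F}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Dw}{\mathrm{D}_w}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1 \textnormal{(#2)}.}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
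\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of weak universality for reaction-diffusion\\ models with long-range correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Gabriel and Tempelmayr on weakly nonlinear reaction-diffusion equations whose noise has long-range correlations and a spectral gap. In the whole subcritical regime, the associated multiindex model obeys uniform stochastic estimates and converges to the model of a dynamical $\Phi^p$ equation. We apply the spectral gap inequality to the effective force of Duch's flow equation instead of the model. The Malliavin derivative of the effective force is bounded pointwise by one integration over scales, and the centred model is obtained by evaluating the effective force at a smooth field. The argument uses no reconstruction theorem, modelled distributions or cumulants.
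\end{abstract}

\noindent{\small\textit{Keywords.} Singular SPDEs; Weak universality; Flow equation; Spectral gap inequality.}

\noindent{\small\textit{MSC classification.} Primary: 60H15; 60L30. Secondary: 60H07.}

\tableofcontents

\section{Introduction}

This article concerns the equation
\begin{equation}\label{micro}
L\phi=\ve^aF(\phi)+\zeta\,,\qquad L\coloneqq\partial_{x_0}-\Delta\,,
\end{equation}
for small $\ve$. Space-time $\RR^{1+d}$ carries the metric $|x|=(|x_0|+x_1^2+\dots+x_d^2)^{1/2}$, of dimension $D=d+2$, and $x/\lambda$ stands for $(x_0/\lambda^2,x_1/\lambda,\dots,x_d/\lambda)$. The reaction term $F$ is odd. The noise $\zeta$ is smooth and stationary but need not be Gaussian, and one should think of its covariance as decaying like $|x|^{2s-D}$. We fix an irrational $s>0$ and an odd integer $\kk\geq3$ such that
\begin{equation}\label{exponents}
\alpha\coloneqq s-\tfrac D2+2<0\,,\qquad a\coloneqq2+(\kk-1)\alpha>0\,.
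\end{equation}

Let $Z$ be the stationary solution of $LZ=\zeta$ obtained by convolution with the heat kernel. Its Appell polynomials are determined by
\[
W_0=1\,,\qquad W_k'=kW_{k-1}\,,\qquad \EE W_k(Z(0))=0\quad(k\geq1)\,.
\]
Write $F=\sum_kF_kW_k$, $W_{k,\ve}=\ve^{k\alpha}W_k(\ve^{-\alpha}\,\cdot)$ and $\xi_\ve=\ve^{\alpha-2}\zeta(\cdot/\ve)$. Then $\phi_\ve=\ve^\alpha\phi(\cdot/\ve)$ solves
\begin{equation}\label{macro}
L\phi_\ve=\sum_{k\geq\kk}\ve^{(\kk-k)\alpha}F_kW_{k,\ve}(\phi_\ve)-\sum_{k<\kk}c^{(k)}W_{k,\ve}(\phi_\ve)+\xi_\ve\,,
\end{equation}
where the $c^{(k)}=-\ve^{(\kk-k)\alpha}F_k$ serve as counterterms. In the theory of regularity structures \cite{Hai14}, in the multiindex form of \cite{OSSW}, the probabilistic information on \eqref{macro} is contained in a \emph{model}. This is the expansion of a general solution in the coefficients $F_k$ and in a polynomial attached to a base point. Informally, the result of \cite{GT26} is the following.

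\medskip
\noindent\textbf{Theorem} (Gabriel--Tempelmayr)\textbf{.} \textit{Suppose that $\zeta$ has a spectral gap. For a unique choice of counterterms, the model of \eqref{macro} satisfies stochastic estimates uniformly in $\ve$. If $\xi_\ve$ converges, then so does the model, and its limit is that of the dynamical $\Phi^{\kk+1}_d$ equation: the coefficients $F_k$ with $k>\kk$ drop out.}
\medskip

Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are the precise versions. Our purpose is to prove them in a simpler way. The main object is the \emph{effective force} $\Fe_\mu[\phi]$. It is the right-hand side of the equation after the scales below $\mu$ have been solved for, in a given background $\phi$. The proof rests on three observations.
\begin{itemize}
\item For every nonlinear coefficient of $\Fe_\mu$, the Malliavin derivative at a point has a positive scaling exponent. It is therefore bounded by integrating the flow in $\mu$ upwards, with no renormalisation. As a consequence, $\Fe_\mu$ looks like a deterministic local polynomial from scales much larger than $\mu$. The counterterms are boundary conditions for the scalar coefficients of this polynomial.
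\item Up to a Taylor polynomial, the right-hand side of the centred model equals $\Fe_\mu[u_\mu]$, where $u_\mu$ is smooth at scale $\mu$. This bounds all components by one computation, whatever their homogeneity. The recentering maps are built afterwards and take no part in it.
\item The first observation expresses each coefficient through earlier ones, up to an error that is small uniformly in $\ve$. Convergence then follows by dominated convergence, without a second round of stochastic estimates for differences.
\end{itemize}

Weak universality for singular SPDEs goes back to \cite{HQ18}, and was obtained for phase coexistence models with short-range noise in \cite{HX18,FG19,Duc25}. The only proof of the theorem above that we know of is the one in \cite{GT26}. It follows the spectral gap method of \cite{LOTT24,BOT}, and relies on \cite{Tem} for convergence. There the Malliavin derivative of the centred model is described by a modelled distribution $d\Gamma$ and estimated by reconstruction in Besov-type norms. Bounds on $\Pi$, $\Pi^-$, $\Gamma$, their Malliavin derivatives, $d\Gamma$ and its increments are propagated together, and three classes of multiindices are treated separately. The tree-based spectral gap proofs \cite{HS24,BH23} use variants of the same map $d\Gamma$, see \cite{BM26}. In our proof the probabilistic induction involves only $\Fe_\mu$ and its Malliavin derivative.

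Several ingredients are borrowed. The effective force, its flow equation, the order of induction and the splitting of expectations into a local part and a remainder are due to Duch \cite{Duc25,DucLN}, following Polchinski \cite{Pol84} and, for SPDEs, Kupiainen \cite{Kup16}. Duch closes his estimates with a hierarchy of joint cumulants, which we replace by the first observation. The renormalisation in his approach is identified with that of regularity structures in \cite{BM25}. The idea that a Malliavin derivative improves power counting, and the three-point argument for $\Gamma$, come from \cite{LOTT24}. Pointwise moment bounds on such derivatives are familiar from stochastic homogenisation \cite{MO15}. Integration with a Taylor subtraction and the Kolmogorov argument for models are standard \cite{Hai14,HS24}. The Appell basis, the discounted homogeneity and the formulation of the results are those of \cite{GT26}. We do not use any result of these papers.

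\subsection*{Outline}
Section~\ref{sec:main} states the results and Section~\ref{sec:alg} introduces the effective force. The stochastic estimates are in Section~\ref{sec:force}. Section~\ref{sec:model} deduces the model estimates, and Section~\ref{sec:conv} the pathwise bounds and convergence. Appendix~\ref{sec:app} proves three elementary lemmas.

\section{Assumptions and main result}\label{sec:main}

We write $\|X\|_p=\EE^{1/p}|X|^p$, $B(x,\lambda)$ for parabolic balls, and $|\n|=2n_0+n_1+\dots+n_d$ for $\n\in\NN^{1+d}$. The Taylor polynomial $T_x^{<b}f$ is $\sum_{|\n|<b}\frac1{\n!}\partial^\n f(x)(\cdot-x)^\n$. Degrees of polynomials are parabolic.

\subsection{Assumptions on the law of the noise}

\begin{assumption}\label{ass}
The field $\zeta$ is centred and smooth, with $\|\partial^\n\zeta(0)\|_p<\infty$ for all $\n$ and $p<\infty$. Its law is invariant under translations, under $x\mapsto(x_0,-x_1,\dots,-x_d)$ and under $\zeta\mapsto-\zeta$. For every integrable $X=f(\zeta(\varphi_1),\dots,\zeta(\varphi_N))$ with $f$ smooth and $\varphi_i$ Schwartz,
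\begin{equation}\label{sg}
\EE|X-\EE X|^2\lesssim\EE\Big\|\frac{\partial X}{\partial\zeta}\Big\|_{\dot H^{-s}}^2\,,
\end{equation}
where $\partial X/\partial\zeta=\sum_i\partial_if\,\varphi_i$ and $\|g\|_{\dot H^{-s}}^2=\int|q|^{-2s}|\hat g(q)|^2\,dq$.
\end{assumption}

In \cite{GT26} the derivative is also assumed closable, which we do not need. Implicit constants may depend on $d,s,\kk$ and on the constants in Assumption~\ref{ass}, but not otherwise on $\zeta$. In particular $\zeta$ may depend on $\ve$ as long as these constants are uniform. The existence of $Z$ and of its moments is shown at the start of the proof of Proposition~\ref{prop:force}.

\subsection{Setup and main result}

We use formal power series $\sum_\beta\pi_\beta z^\beta$ in variables $z_k$ ($k\geq\kk$ odd) and $z_\n$ ($\n\in\NN^{1+d}$). The unit multiindices are $\delta_k$ and $\delta_\n$. Set
\begin{gather*}
\#\beta=\sum_k\beta(k)\,,\qquad h(\beta)=\sum_{k>\kk}\beta(k)\,,\qquad[\beta]=\sum_k(k-1)\beta(k)-\sum_\n\beta(\n)\,,\\
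|\beta|=\alpha+a\,\#\beta+\sum_\n(|\n|-\alpha)\beta(\n)\,,\qquad\br\beta=|\beta|-\kappa h(\beta)\,,
\end{gather*}
where $\kappa>0$ is small. We call $\#\beta$ the \emph{order} and $|\beta|$ the \emph{homogeneity} of $\beta$. A multiindex is \emph{populated} if $[\beta]\geq0$, or $\beta=\delta_\n$, or $\beta=\delta_{\kk}+\delta_{\n_1}+\dots+\delta_{\n_{\kk}}$. For a linear map $\Gamma$ on power series, $\Gamma_\beta^\gamma=(\Gamma z^\gamma)_\beta$. Finally $f_t=f*\Psi_t$, where $\Psi_t$ is the kernel of $e^{-tLL^*}$. It is a Schwartz function with $\Psi_t=\lambda^{-D}\Psi_1(\cdot/\lambda)$ for $\lambda=\sqrt[4]t$.

\begin{definition}[Model]\label{def:model}
A model consists of power series $\Pi_x,\Pi_x^-$ whose coefficients are tempered distributions, and of linear maps $\Gamma_{xy}$, for $x,y\in\RR^{1+d}$, with the following properties.
\begin{enumerate}
\item[\textup{(M1)}] The only non-zero components with $[\beta]<0$ are $\Pi_{x\delta_\n}=(\cdot-x)^\n$ and
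\[
\Pi^-_{x\beta}=\tfrac{\kk!}{\prod_\n\beta(\n)!}(\cdot-x)^{\n_1+\dots+\n_{\kk}}\quad\text{for }\beta=\delta_{\kk}+\delta_{\n_1}+\dots+\delta_{\n_{\kk}}\,.
\]
\item[\textup{(M2)}] $\Gamma_{xy}$ is multiplicative, fixes each $z_k$, and $\Gamma_{xy}\Gamma_{yy'}=\Gamma_{xy'}$. The entry $(\Gamma_{xy}-\id)_\beta^\gamma$ vanishes unless $|\gamma|<|\beta|$, and $(\Gamma_{xy})_\beta^\gamma$ vanishes if $\gamma$ is populated and $\beta$ is not. Moreover $(\Gamma_{xy})^\gamma_{\delta_\n}=\sum_\m\binom\n\m(y-x)^{\n-\m}1_{\gamma=\delta_\m}$.
\item[\textup{(M3)}] $\Gamma_{xy}\Pi_y=\Pi_x$, and $(\Gamma_{xy}\Pi_y^--\Pi_x^-)_\beta$ is a polynomial of degree $\leq|\beta|-2$.
\item[\textup{(M4)}] For all $\beta$ and $\eta>0$ the following quantities are finite:
\begin{align*}
\|\Pi\|_\beta&=\sup_x\sup_{0<t<1}(1+|x|)^{-2\eta}(\sqrt[4]t)^{\eta-|\beta|}\,|\Pi_{x\beta t}(x)|\,,\\
\|\Pi^-\|_\beta&=\sup_x\sup_{0<t<1}(1+|x|)^{-2\eta}(\sqrt[4]t)^{\eta+2-|\beta|}\,|\Pi^-_{x\beta t}(x)|\,,\\
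\|\Gamma\|_\beta&=\sup_{\gamma,x}\ \sup_{x'\neq y'\in B(x,1)}(1+|x|)^{-2\eta}|x'-y'|^{\eta+|\gamma|-|\beta|}\,|(\Gamma_{x'y'})_\beta^\gamma|\,.
\end{align*}
\end{enumerate}
\end{definition}

The link with \eqref{macro} is the hierarchy
\begin{gather}
L\Pi^\ve_{x\beta}=\Pi^{-,\ve}_{x\beta}\quad\text{for }[\beta]\geq0\,,\label{pde}\\
\Pi^{-,\ve}_x=\xi_\ve+\sum_{k\geq\kk}\ve^{(\kk-k)\alpha}(\id-T_x^{<|\cdot|-2})\big(z_kW_{k,\ve}(\Pi^\ve_x)\big)-\sum_{k<\kk}c^{(k)}W_{k,\ve}(\Pi_x^\ve)\,,\label{hierarchy}
\end{gather}
where $T_x^{<|\cdot|-2}$ acts on the $\beta$-component as $T_x^{<|\beta|-2}$.

\begin{theorem}[Model estimates]\label{thm:main}
Assume \eqref{exponents} and Assumption~\ref{ass}. For each $\ve>0$ there is exactly one family of deterministic power series $c^{(k)}$, $0\leq k<\kk$, with
\begin{equation}\label{supp}
c^{(k)}_\beta\neq0\quad\Longrightarrow\quad|\beta|<2+k\alpha\,,\quad\textstyle\sum_\n\beta(\n)=0\,,\quad\#\beta\geq2\,,
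\end{equation}
for which the following holds. There is a random triple $(\Pi^\ve,\Pi^{-,\ve},\Gamma^\ve)$ which almost surely is a model, has smooth components $\Pi^\ve_{x\beta},\Pi^{-,\ve}_{x\beta}$, and satisfies \eqref{pde} and \eqref{hierarchy} for all $x$. For every $\beta$, every $\kappa>0$ small enough depending on $\beta$, and every $p<\infty$,
\begin{align}
\|\Pi^\ve_{x\beta t}(x)\|_p&\lesssim\ve^{\kappa h(\beta)}(\sqrt[4]t)^{\br\beta}\,,\label{estPi}\\
\|(\Gamma^\ve_{xy})_\beta^\gamma\|_p&\lesssim\ve^{\kappa(h(\beta)-h(\gamma))}|x-y|^{\br\beta-\br\gamma}\,,\label{estGamma}
\end{align}
uniformly in $\ve>0$, $t>0$, $x$, $y$ and $\gamma$.
\end{theorem}

\begin{corollary}[Convergence]\label{cor:main}
Suppose in addition that $\xi_\ve$ converges in law as a tempered distribution when $\ve\to0$. Then $(\Pi^\ve,\Pi^{-,\ve},\Gamma^\ve)$ converges in law to a model $(\Pi,\Pi^-,\Gamma)$ satisfying \eqref{pde}, with respect to the norms in \textup{(M4)} for any finite set of $\beta$. If $\xi_\ve$ converges in probability, the model converges in every $L^p$, hence in probability.

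The components with $h(\beta)=h(\gamma)=0$ form the limit of the models of the $\Phi^{\kk+1}_d$ equation, that is, of \eqref{macro} without the terms $k>\kk$. If $h(\beta)>0=h(\gamma)$, then $\Pi_{x\beta}$, $\Pi^-_{x\beta}$ and $(\Gamma_{xy})_\beta^\gamma$ vanish.
\end{corollary}

\begin{remark}
These are the results of \cite[Section~2.2]{GT26}. There the distance between models is written as a maximum over $|\beta|\leq2$. This set contains every $\delta_k$, while the constants, there as here, depend on $\beta$. Uniformity in $k$ is not to be expected, since $\|W_k(Z(0))\|_2^2=k!\,\|Z(0)\|_2^{2k}$ for Gaussian noise. We therefore read that statement componentwise, and prove it for all homogeneities. Like \cite{GT26}, we do not discuss the solution theory built on the model.
\end{remark}

\subsection{Outline of the proof of the main results}

Scaling reduces Theorem~\ref{thm:main} to $\ve=1$. The noise is then smooth below the unit scale, and only large scales need an argument. Proposition~\ref{prop:force} chooses the counterterms and bounds the effective force; it is the only place where \eqref{sg} enters. Propositions~\ref{prop:Pi}, \ref{prop:Gamma} and~\ref{prop:unique} then give, in turn, $\Pi$, $\Gamma$ and uniqueness. Proposition~\ref{prop:conv} proves convergence at fixed base points, and Proposition~\ref{prop:kolm} passes to the norms in (M4). Each of these is finished before the next begins.

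\section{Algebraic framework}\label{sec:alg}

\subsection{Homogeneity and scaling}

The maps $\#$, $h$, $[\cdot]$, $|\cdot|-\alpha$ and $\br\cdot-\alpha$ are additive, and $|\beta|\geq\alpha>-1$. The estimate of a given component involves only finitely many multiindices. We take $\kappa\in(0,a)$ so small that, for all of these and all $j\in\ZZ$,
\begin{equation}\label{H1}
j<|\beta|\quad\Longrightarrow\quad j<\br\beta\,.
\end{equation}
If $h(\beta)=0$, then $|\beta|\in\alpha(1+[\beta])+\ZZ$. As $\alpha$ is irrational, we get for every $\beta$
\begin{equation}\label{H2}
[\beta]\geq0\quad\Longrightarrow\quad\br\beta<\lceil|\beta|\rceil\,.
\end{equation}

Given objects for $\ve=1$, put
\begin{equation}\label{scaling}
\begin{aligned}
\Pi^\ve_{x\beta}&=\ve^{|\beta|}\Pi_{x/\ve\,\beta}(\cdot/\ve)\,,&\Pi^{-,\ve}_{x\beta}&=\ve^{|\beta|-2}\Pi^-_{x/\ve\,\beta}(\cdot/\ve)\,,\\
(\Gamma^\ve_{xy})_\beta^\gamma&=\ve^{|\beta|-|\gamma|}(\Gamma_{x/\ve\,y/\ve})_\beta^\gamma\,,&c^{(k),\ve}_\beta&=\ve^{|\beta|-2-k\alpha}c^{(k)}_\beta\,.
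\end{aligned}
\end{equation}
The map $z^\beta\mapsto\ve^{|\beta|-\alpha}z^\beta$ is an algebra automorphism that sends $z_k$ to $\ve^az_k$, and $\alpha-2+a=\kk\alpha$. Hence \eqref{scaling} turns (M1)--(M3) and \eqref{pde}--\eqref{estGamma} for $\ve=1$ into the same statements for $\ve$, and conversely. \emph{Until Section~\ref{sec:conv} we take $\ve=1$}, and write
\[
V(u)=\sum_{k\geq\kk}z_kW_k(u)-\sum_{k<\kk}c^{(k)}W_k(u)\,.
\]
Under \eqref{supp}, $V$ has no term of order zero.

\subsection{Recentering}

Let $\Gr$ be the set of substitutions $\Gamma z_k=z_k$, $\Gamma z_\n=z_\n+\pi^{(\n)}$ in which $\pi^{(\n)}_\beta=0$ unless $|\n|<|\beta|$. Multiplying out $\Gamma z^\gamma$ shows that $(\Gamma-\id)_\beta^\gamma$ is a finite sum of products
\begin{equation}\label{product}
\pi^{(\n_1)}_{\beta_1}\cdots\pi^{(\n_l)}_{\beta_l}\,,\qquad l\geq1\,,\qquad\beta=\gamma+\sum_{i=1}^l(\beta_i-\delta_{\n_i})\,.
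\end{equation}
For such a product $|\beta|-|\gamma|=\sum_i(|\beta_i|-|\n_i|)>0$. Thus $\Gamma$ is triangular as required in (M2), and $\Gamma_\beta^\gamma=0$ unless $\gamma$ lies in the finite set
\[
I_\beta=\{\gamma:|\gamma|\leq|\beta|\text{ and }\gamma(k)\leq\beta(k)\text{ for all }k\}\,.
\]
So $\Gamma$ is a well-defined algebra endomorphism, and $\Gr$ is closed under composition.

\subsection{The effective force}

Let $G$ be the heat kernel. Fix a smooth $\chi$ supported in $B(0,1)$, equal to one near the origin and even in space. Put $K_\mu=\chi(\cdot/\mu)G$, and denote $\partial_\mu$ by a dot. Then $\|K_\mu\|_{L^1}\lesssim\mu^2$ and
\begin{equation}\label{kernels}
\dot K_\mu=\mu^{1-D}\dot K_1(\cdot/\mu)\,,\qquad LK_\mu=\delta-\rho_\mu\,,\qquad\rho_\mu=\mu^{-D}\rho_1(\cdot/\mu)\,,
\end{equation}
where $\delta$ is the Dirac mass and $\dot K_1,\rho_1$ are smooth and supported in $B(0,1)$. For smooth $\phi$, the \emph{effective force} is the power series solving
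\begin{equation}\label{force}
\Fe_\mu[\phi]=\zeta+V\big(\phi+K_\mu*\Fe_\mu[\phi]\big)\,.
\end{equation}
Each order of the right-hand side involves only lower orders of $\Fe_\mu[\phi]$, so there is exactly one solution. It has the form
\[
\Fe_\mu[\phi]=\sum_{\tau,m}z^\tau\,\Fe_\mu^{\tau,m}[\phi,\dots,\phi]\,.
\]
Here and below $\tau$ denotes a multiindex in the $z_k$ alone. The map $\Fe^{\tau,m}_\mu$ is symmetric and $m$-linear, and for each $\tau$ it vanishes for large $m$. It is built from its arguments and $\zeta$ by finitely many products and convolutions with $K_\mu$, and its value at $y$ depends only on their restrictions to $B(y,\#\tau\,\mu)$. By multilinearity, the same expansion solves \eqref{force} when $\phi$ is itself a power series. For $\tau=0$ there is only the term $\Fe_\mu^{0,0}=\zeta$.

Let $u=\phi+K_\mu*\Fe_\mu[\phi]$ and $g=\dot K_\mu*\Fe_\mu[\phi]$. Both $\dot\Fe_\mu[\phi]$ and the derivative of $\Fe_\mu$ at $\phi$ in the direction $g$ solve $X=V'(u)(g+K_\mu*X)$, so they are equal. This is the \emph{flow equation}. In components, after symmetrising the right-hand side in its $m$ arguments $(\phi',\phi'')$, it reads
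\begin{equation}\label{flow}
\dot\Fe^{\tau,m}_\mu[\phi',\phi'']=\sum_{\substack{\tau_1+\tau_2=\tau,\ \tau_1\neq0\\m_1+m_2=m}}(m_1+1)\,\Fe_\mu^{\tau_1,m_1+1}\big[\phi',\dot K_\mu*\Fe_\mu^{\tau_2,m_2}[\phi'']\big]\,.
\end{equation}

Say that $(\tau',m')$ \emph{precedes} $(\tau,m)$ if $\tau'\leq\tau$ componentwise, and either $\tau'\neq\tau$ or $m'>m$. Only preceding pairs occur on the right of \eqref{flow}. The constant $c^{(k)}_\tau$ enters the $\tau$-component of \eqref{force} only through
\begin{equation}\label{appell}
-c^{(k)}_\tau W_k(\phi+K_\mu*\zeta)=-c^{(k)}_\tau\sum_m\tbinom kmW_{k-m}(K_\mu*\zeta)\,\phi^m\,.
\end{equation}
Thus $\Fe^{\tau,m}_\mu[\phi_1,\dots,\phi_m]$ is $-c^{(m)}_\tau\phi_1\cdots\phi_m$ plus terms that contain only counterterms of preceding pairs. (For $m\geq\kk$ we set $c^{(m)}=0$.)

For $\psi\in C_c^\infty$ we write $\Fe^{\tau,m}_\mu(\psi;\phi_1,\dots,\phi_m)=\int\psi\,\Fe_\mu^{\tau,m}[\phi_1,\dots,\phi_m]$, or $\Fe^{\tau,m}_\mu(\psi;\phi)$ for short. Differentiating \eqref{force} in $\zeta$ and taking adjoints shows that the derivative of $\int\psi\,\Fe_\mu[\phi]$ in a direction $f$ is $\int Uf$, where
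\[
U=\psi+\check K_\mu*(V'(u)U)\,,\qquad\check K_\mu(x)=K_\mu(-x)\,.
\]
The value $U(w)$ is the Malliavin derivative at the point $w$, and its components are denoted by $\Dw\Fe^{\tau,m}_\mu(\psi;\phi)$. They too are built by finitely many products and convolutions. They are smooth in $w$, and vanish when $w$ is further than $\#\tau\,\mu$ from the support of $\psi$.

\section{Estimates of the effective force}\label{sec:force}

A \emph{test function at scale $\lambda$} is a smooth $\psi$, supported in a ball of radius $\lambda$, with $|\partial^\n\psi|\leq\lambda^{-D-|\n|}$ for $|\n|\leq r$. A \emph{background at scale $\lambda$} is a smooth $\phi$ with $|\partial^\n\phi|\leq\lambda^{-|\n|}$ for $|\n|\leq r$. Both are deterministic. For a random multilinear form $A(\psi;\phi_1,\dots,\phi_m)$ we write
\[
\|A\|_\lambda\lesssim C_0
\]
if for every $p<\infty$ there are $r$ and $C$ such that $\|A(\psi;\phi)\|_p\leq CC_0$ for all test functions and backgrounds at scale $\lambda$. In all estimates, $r$ and $C$ are independent of the scales and points involved. The form has \emph{range} $R$ if it depends only on the restrictions of the $\phi_i$ to the $R$-neighbourhood of the support of $\psi$, and does so continuously in the uniform norm. The forms $\Fe^{\tau,m}_\mu$, $\dot\Fe^{\tau,m}_\mu$, their Malliavin derivatives and their expectations all have range $\lesssim\mu$.

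We need three elementary facts, which are proved in Appendix~\ref{sec:app}.

\begin{lemma}[Random backgrounds]\label{lem:random}
Let $A$ have range $\lesssim\lambda$ and $\|A\|_\lambda\lesssim C_0$, and let $\psi$ be a test function at scale $\lambda$. Let $g_i$ be random smooth functions with $\|\partial^\n g_i(y)\|_q\lesssim C_i\lambda^{-|\n|}$ for all $\n$, $q$, and $y$ at distance $\lesssim\lambda$ from the support of $\psi$. Then $\|A(\psi;g)\|_p\lesssim C_0C_1\cdots C_m$. For a given $p$, only finitely many $\n$ and $q$ are used.

Suppose that $A^\ve$ and $g_i^\ve$ satisfy these bounds uniformly, and that $g_i^\ve(y)$ and $A^\ve(\psi;\phi)$ converge in every $L^p$ for all $y$ and all deterministic $\phi$. Then $A^\ve(\psi;g^\ve)$ converges in every $L^p$.
\end{lemma}

\begin{lemma}[Change of scale]\label{lem:scale}
Let $A$ have range $\lesssim\mu$ and $\|A\|_\mu\lesssim C_0$, and let $\lambda\geq\mu$. Then $\|A\|_\lambda\lesssim C_0$. This improves to
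\begin{enumerate}
\item[\textup{(a)}] $(\mu/\lambda)^DC_0$, if $A(\psi;\cdot)=0$ unless the support of $\psi$ is at distance $\lesssim\mu$ from a given point;
\item[\textup{(b)}] $(\mu/\lambda)^2C_0$, if $m\geq1$ and $A(\psi;\phi)=0$ whenever one $\phi_i$ is an affine function of $x_1,\dots,x_d$ and the others are constant.
\end{enumerate}
\end{lemma}

\begin{lemma}[Spectral gap]\label{lem:sg}
Let $\lambda\geq\mu\geq1$. If $\|\Dw\Fe^{\tau,m}_\mu\|_\lambda\lesssim C_0$ uniformly in $w$, then $\|\Fe_\mu^{\tau,m}-\EE\Fe_\mu^{\tau,m}\|_\lambda\lesssim\lambda^{D+\alpha-2}C_0$.
\end{lemma}

The scaling exponent of $\Fe^{\tau,m}_\mu$ is
\[
\varrho=\varrho(\tau,m)\coloneqq\br\tau-2-m\alpha=\br{\tau+m\delta_\0}-2\,.
\]
It may have either sign. However, $\br\tau>\alpha$ for $\tau\neq0$, so that in this case
\begin{equation}\label{positive}
\varrho+2-\alpha>0\,,\qquad\text{and}\qquad\varrho+2>0\ \text{ if }m\geq1\,.
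\end{equation}
This is where subcriticality enters. We compare $\Fe_\mu^{\tau,m}$ with a multiple of a local monomial, setting
\[
\Mo(\psi;\phi)=\int\psi\,\phi_1\cdots\phi_m\,,\qquad\ell_\mu^{\tau,m}=\EE\,\Fe_\mu^{\tau,m}[1,\dots,1](0)\,.
\]

\begin{proposition}[Effective force]\label{prop:force}
There are counterterms satisfying \eqref{supp} such that, for all $(\tau,m)$, $w$ and $1\leq\mu\leq\lambda$,
\begin{align}
\|\Dw\Fe^{\tau,m}_\mu\|_\lambda&\lesssim\mu^{\varrho+2-\alpha}\lambda^{-D}\,,\label{estD}\\
\|\Fe^{\tau,m}_\mu-\ell^{\tau,m}_\mu\Mo\|_\lambda&\lesssim\mu^\varrho(\mu/\lambda)^\theta\,,\label{estLoc}\\
|\ell_\mu^{\tau,m}|+\|\Fe_\mu^{\tau,m}\|_\mu+\mu\|\dot\Fe^{\tau,m}_\mu\|_\mu&\lesssim\mu^\varrho\,.\label{estF}
\end{align}
Here $\theta=2$ if $m\geq1$, and $\theta=2-\alpha$ if $m=0$.
\end{proposition}

\begin{proof}
For $(\tau,m)=(0,0)$ we have $\varrho=\alpha-2$, $\ell_\mu=0$ and $\Dw\zeta(\psi)=\psi(w)$, so the claims follow from Lemma~\ref{lem:sg}. In particular $\|\partial^\n\dot K_\mu*\zeta(y)\|_p\lesssim\mu^{\alpha-1-|\n|}$, which is integrable at infinity. Hence $Z=\lim_{\mu\to\infty}K_\mu*\zeta$ exists in every $L^p$, and the $W_k$ are well defined.

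Now let $\tau\neq0$. Assume that the counterterms have been chosen and the bounds proved for all preceding pairs. We omit the superscript $(\tau,m)$.

\step{1}{the flow}
We claim that
\begin{equation}\label{estDot}
\|\dot\Fe_\mu\|_\mu\lesssim\mu^{\varrho-1}\,,\qquad\|\Dw\dot\Fe_\mu\|_\mu\lesssim\mu^{\varrho+1-\alpha-D}\,.
\end{equation}
A term of \eqref{flow} has the form $A(\psi;\phi',g)$, with $A=\Fe_\mu^{\tau_1,m_1+1}$ and $g=\dot K_\mu*\Fe_\mu^{\tau_2,m_2}[\phi'']$. By additivity, the exponents $\varrho_1,\varrho_2$ of these two coefficients satisfy $\varrho_1+\varrho_2=\varrho-2$. By \eqref{kernels}, $\mu^{|\n|-1}\partial^\n\dot K_\mu(y-\cdot)$ is a bounded multiple of a test function at scale $\mu$. The induction hypothesis therefore gives
\[
\|\partial^\n g(y)\|_q\lesssim\mu^{\varrho_2+1-|\n|}\,,\qquad\|\partial^\n\Dw g(y)\|_q\lesssim\mu^{\varrho_2+1-|\n|}\mu^{2-\alpha-D}\,.
\]
Lemma~\ref{lem:random} bounds $A(\psi;\phi',g)$ by $\mu^{\varrho_1+\varrho_2+1}=\mu^{\varrho-1}$. The Malliavin derivative of this term is
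\[
(\Dw A)(\psi;\phi',g)+A(\psi;\phi',\Dw g)\,,
\]
and the same lemma bounds both summands by $\mu^{\varrho-1}\mu^{2-\alpha-D}$. This proves \eqref{estDot}.

\step{2}{choice of the counterterm}
By Step~1, $|\dot\ell_\mu|\lesssim\mu^{\varrho-1}$. By H\"older's inequality and the discussion of \eqref{appell}, $\ell_1+c^{(m)}_\tau$ is bounded. Neither quantity depends on $c^{(m)}_\tau$. The number
\[
|\tau|-2-m\alpha=a(\#\tau-1)+(\kk-m)\alpha
\]
vanishes only if $\#\tau=1$ and $m=\kk$, because $\alpha$ is irrational. In all other cases it has the sign of $\varrho$, by \eqref{H1}. There are four cases.
\begin{itemize}
\item If $\varrho>0$, set $c_\tau^{(m)}=0$ and integrate $\dot\ell$ from $1$ to $\mu$.
\item If $\varrho=0$, then $(\tau,m)=(\delta_{\kk},\kk)$ and $\ell_\mu=1$.
\item If $\varrho<0$ and $\#\tau\geq2$, then $|\tau|<2+m\alpha$ and $m<\kk$, so \eqref{supp} allows a counterterm. We choose it so that $\ell_1=-\int_1^\infty\dot\ell_\nu\,d\nu$.
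\item If $\varrho<0$ and $\tau=\delta_k$, set $c^{(m)}_\tau=0$. Here $m\leq\kk\leq k$, and $m=k$ would give $\varrho=0$. Thus $m<k$, and $\ell_\mu=\binom km\EE W_{k-m}(K_\mu*\zeta(0))$ tends to $\binom km\EE W_{k-m}(Z(0))=0$.
\end{itemize}
In the last two cases,
\begin{equation}\label{ell}
\ell_\mu=-\int_\mu^\infty\dot\ell_\nu\,d\nu\,.
\end{equation}
So in every case $|\ell_\mu|\lesssim\mu^\varrho$, and $c^{(m)}_\tau$ is bounded and independent of $\kappa$. H\"older's inequality now also gives
\begin{equation}\label{unit}
\|\Fe_1\|_1+\|\Dw\Fe_1\|_1\lesssim1\,.
\end{equation}

\step{3}{fluctuations}
Write $\Dw\Fe_\mu=\Dw\Fe_1+\int_1^\mu\Dw\dot\Fe_\nu\,d\nu$, and apply Lemma~\ref{lem:scale}(a) to \eqref{unit} and \eqref{estDot}. By \eqref{positive},
\[
\|\Dw\Fe_\mu\|_\lambda\lesssim\lambda^{-D}\Big(1+\int_1^\mu\nu^{\varrho+1-\alpha}\,d\nu\Big)\lesssim\mu^{\varrho+2-\alpha}\lambda^{-D}\,.
\]
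This is \eqref{estD}. Lemma~\ref{lem:sg} turns it into $\|\Fe_\mu-\EE\Fe_\mu\|_\lambda\lesssim\mu^\varrho(\mu/\lambda)^{2-\alpha}$.

\step{4}{expectation}
Let $R_\mu=\EE\Fe_\mu-\ell_\mu\Mo$. By stationarity, $R_\mu$ vanishes on constant backgrounds; in particular $R_\mu=0$ if $m=0$. Let $m\geq1$ and $1\leq j\leq d$. The number $\EE\Fe_\mu[(\cdot-y)_j,1,\dots,1](y)$ is independent of $y$ by stationarity. It changes sign under spatial reflection, so it is zero. Hence $R_\mu$, and with it $\dot R_\mu$, satisfies the hypothesis of Lemma~\ref{lem:scale}(b). Moreover $\|R_1\|_1\lesssim1$ and $\|\dot R_\nu\|_\nu\lesssim\nu^{\varrho-1}$. By \eqref{positive},
\[
\|R_\mu\|_\lambda\lesssim\lambda^{-2}\Big(1+\int_1^\mu\nu^{\varrho+1}\,d\nu\Big)\lesssim\mu^\varrho(\mu/\lambda)^2\,.
\]
Together with Step~3 this gives \eqref{estLoc}. Taking $\lambda=\mu$ and using Steps~1 and~2 gives \eqref{estF}.
\end{proof}

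\begin{remark}
The symmetry $\zeta\mapsto-\zeta$ was not used. It implies that $W_k$ has the parity of $k$. By induction, $\ell^{\tau,m}_\mu$ and $c^{(m)}$ then vanish for even $m$, so that $V$ is odd.
\end{remark}

\section{The centred model}\label{sec:model}

\subsection{Construction and estimate of \texorpdfstring{$\Pi$}{Pi}}

Fix $x$ and let $\pp_x=\sum_\n z_\n(\cdot-x)^\n$. By induction on the order, we define
\begin{equation}\label{defPi}
N_x=\zeta+V(\Pi_x)\,,\qquad\Pi_x=\pp_x+\lim_{\mu\to\infty}(\id-T_x^{<|\cdot|})K_\mu*N_x\,,
\end{equation}
and set $\Pi^-_x=(\id-T_x^{<|\cdot|-2})N_x$. The part of $\Pi_x$ above scale $\mu$ is
\begin{equation}\label{defu}
u_\mu\coloneqq\Pi_x-K_\mu*N_x=\pp_x-T_x^{<|\cdot|}K_\mu*N_x+\int_\mu^\infty(\id-T_x^{<|\cdot|})\dot K_\nu*N_x\,d\nu\,.
\end{equation}
Since $N_x=\zeta+V(u_\mu+K_\mu*N_x)$, uniqueness in \eqref{force} gives $N_x=\Fe_\mu[u_\mu]$ for every $\mu$. In components,
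\begin{equation}\label{key}
N_{x\beta}=\sum_m\ \sum_{\tau+\beta_1+\dots+\beta_m=\beta}\Fe_\mu^{\tau,m}[u_{\mu\beta_1},\dots,u_{\mu\beta_m}]\,.
\end{equation}
The sum is finite. It involves only $\beta_i$ of lower order than $\beta$, because $\tau\neq0$ when $m\geq1$.

We use Taylor's formula in the following form, which follows by rescaling to $\nu=1$. Let $\mu\leq\nu$ and $b\in\RR$. If $\|\partial^\n f\|_p\lesssim\nu^{-|\n|}$ on $B(x,R\nu)$ for all $\n$, then
\begin{equation}\label{taylor}
\|\partial^\n(\id-T_x^{<b})f\|_p\lesssim\mu^{-|\n|}(\mu/\nu)^{\lceil b\rceil}\quad\text{on }B(x,R\mu)\,.
\end{equation}

\begin{proposition}[Centred model]\label{prop:Pi}
Almost surely, each component of the limit in \eqref{defPi} exists in $C^\infty(\RR^{1+d})$, and $\Pi_x,\Pi^-_x$ satisfy \textup{(M1)}, \eqref{pde} and \eqref{hierarchy}. For every $\lambda>0$ and every test function $\psi$ at scale $\lambda$ supported in $B(x,\lambda)$,
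\begin{equation}\label{estPiTest}
\|\Pi_{x\beta}(\psi)\|_p\lesssim\lambda^{\br\beta}\,.
\end{equation}
\end{proposition}

\begin{proof}
Steps~1--3 form an induction on $\#\beta$. They show that the limit exists, that (M1) holds, and that for every fixed $R\geq1$ and all $\mu\geq1$
\begin{equation}\label{estu}
\|\partial^\n u_{\mu\beta}(y)\|_p\lesssim\mu^{\br\beta-|\n|}\quad\text{for }y\in B(x,R\mu)\,.
\end{equation}

\step{1}{population}
The $\beta$-component of $V(\Pi_x)$ is a linear combination of products
\begin{equation}\label{terms}
\Pi_{x\beta_1}\cdots\Pi_{x\beta_l}\,,\qquad\beta=\tau+\beta_1+\dots+\beta_l\,,\qquad l\leq k\,,
\end{equation}
where either $k\geq\kk$ and $\tau=\delta_k$, or $k<\kk$ and $c^{(k)}_\tau\neq0$. In the first case $[\tau]=k-1$, and in the second $[\tau]\geq k$. A non-zero factor has $[\beta_i]\geq-1$, with equality only for $\beta_i=\delta_{\n_i}$. So if $[\beta]<0$, then $N_{x\beta}=0$ unless $\beta=\delta_k+\delta_{\n_1}+\dots+\delta_{\n_k}$, in which case
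\[
N_{x\beta}=\tfrac{k!}{\prod_\n\beta(\n)!}(\cdot-x)^{\n_1+\dots+\n_k}\,.
\]
This monomial has degree $|\beta|-2+(k-\kk)\alpha\leq|\beta|-2$, with equality only for $k=\kk$. Convolution does not raise the degree, so $(\id-T_x^{<|\beta|})K_\mu*N_{x\beta}=0$ for all $\mu$. This gives (M1).

\step{2}{bound on $N$}
Let $\psi$ be a test function at scale $\mu\geq1$ supported in $B(x,\mu)$. We apply Lemma~\ref{lem:random} to \eqref{key}, using \eqref{estF} and the induction hypothesis \eqref{estu}. As $\varrho(\tau,m)+\sum_i\br{\beta_i}=\br\beta-2$, we obtain
\begin{equation}\label{estN}
\|N_{x\beta}(\psi)\|_p\lesssim\mu^{\br\beta-2}\,.
\end{equation}
Moreover, \eqref{key} with $\mu=1$ and H\"older's inequality give $\|\partial^\n N_{x\beta}\|_p\lesssim1$ on $B(x,R)$ for every fixed $R$.

\step{3}{bound on $u$}
By \eqref{kernels} and \eqref{estN} at scale $(R+1)\nu$,
\[
\|\partial^\n\dot K_\nu*N_{x\beta}\|_p\lesssim\nu^{\br\beta-1-|\n|}\quad\text{on }B(x,R\nu)\,,\qquad\nu\geq1\,.
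\]
We estimate the three terms on the right of \eqref{defu}. The term $\pp_x$ clearly obeys \eqref{estu}. For $|\n|<|\beta|$, \eqref{H1} gives
\begin{equation}\label{estJet}
\|\partial^\n K_\mu*N_{x\beta}(x)\|_p\lesssim1+\int_1^\mu\nu^{\br\beta-1-|\n|}\,d\nu\lesssim\mu^{\br\beta-|\n|}\,,
\end{equation}
which handles the Taylor polynomial. The integrand in \eqref{defu} vanishes if $[\beta]<0$, by Step~1. If $[\beta]\geq0$, then \eqref{taylor} and \eqref{H2} bound the $\n$-th derivative of the integral on $B(x,R\mu)$ by
\[
\mu^{-|\n|}\int_\mu^\infty\nu^{\br\beta-1}(\mu/\nu)^{\lceil|\beta|\rceil}\,d\nu\lesssim\mu^{\br\beta-|\n|}\,.
\]
By Sobolev embedding, the integral converges almost surely in $C^\infty$. This closes the induction.

\step{4}{proof of \eqref{estPiTest}}
For $\lambda\geq1$ we write $\Pi_{x\beta}(\psi)=u_{\lambda\beta}(\psi)+N_{x\beta}(\check K_\lambda*\psi)$. The function $\lambda^{-2}\check K_\lambda*\psi$ is a bounded multiple of a test function at scale $2\lambda$, so \eqref{estu} and \eqref{estN} apply. For $\lambda\leq1$ we note that all derivatives of $\Pi_{x\beta}=u_{1\beta}+K_1*N_{x\beta}$ have bounded moments on $B(x,1)$, and that $T_x^{<|\beta|}\Pi_{x\beta}=0$ by \eqref{defPi}. Then \eqref{taylor} gives the bound $\lambda^{\lceil|\beta|\rceil}\leq\lambda^{\br\beta}$.

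\step{5}{the hierarchy}
Let $[\beta]\geq0$. By \eqref{kernels},
\[
L(\id-T_x^{<|\beta|})K_\mu*N_{x\beta}=(\id-T_x^{<|\beta|-2})(N_{x\beta}-\rho_\mu*N_{x\beta})\,.
\]
At a fixed point, \eqref{estN} and \eqref{taylor} bound the contribution of $\rho_\mu$ by $\mu^{\br\beta-\lceil|\beta|\rceil}$. This tends to zero, which proves \eqref{pde}.

For \eqref{hierarchy} we must check that $T_x^{<|\beta|-2}$ annihilates the noise and the counterterms in $N_{x\beta}$. The noise occurs only for $\beta=0$, where $|\beta|-2<0$. A product \eqref{terms} with $c^{(k)}_\tau\neq0$ vanishes at $x$ to order at least
\[
\textstyle\sum_i|\beta_i|=|\beta|-|\tau|+l\alpha>|\beta|-2+(l-k)\alpha\geq|\beta|-2\,,
\]
by \eqref{supp}, as required.
\end{proof}

\subsection{Construction and estimate of \texorpdfstring{$\Gamma$}{Gamma}}

\begin{proposition}[Recentering]\label{prop:Gamma}
Given $x$ and $y$, there is almost surely a unique $\Gamma_{xy}\in\Gr$ with $\Gamma_{xy}\Pi_y=\Pi_x$. These maps satisfy \textup{(M2)}, \textup{(M3)} and \eqref{estGamma}.
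\end{proposition}

\begin{proof}
\step{1}{existence and uniqueness}
By (M1), $\Pi_y-\pp_y$ has only components with $[\gamma]\geq0$. So the $\beta$-component of $\Gamma\Pi_y=\Pi_x$ reads
\begin{equation}\label{defpi}
\sum_{|\n|<|\beta|}\pi^{(\n)}_\beta(\cdot-y)^\n=\Pi_{x\beta}-\pp_{y\beta}-\sum_{[\gamma]\geq0}\Gamma_\beta^\gamma\,\Pi_{y\gamma}\,.
\end{equation}
If $[\gamma]\geq0$, then $\gamma=0$ or $\#\gamma\geq1$. By \eqref{product}, the right-hand side therefore involves only $\pi^{(\n)}_{\beta'}$ with $\#\beta'<\#\beta$. Suppose that \eqref{defpi} has been solved at these lower orders. It suffices to show that its right-hand side is a polynomial of degree $<|\beta|$.

We have $\Gamma N_y=\zeta+V(\Gamma\Pi_y)$, and hence $(\Gamma N_y)_\beta=N_{x\beta}$ by the induction hypothesis. Insert \eqref{defPi} for $\Pi_x$ and $\Pi_y$ into \eqref{defpi}. The terms $K_\mu*N$ cancel, and the right-hand side becomes
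\[
(\pp_x-\pp_y)_\beta+\lim_{\mu\to\infty}\Big(\sum_\gamma\Gamma_\beta^\gamma\,T_y^{<|\gamma|}K_\mu*N_{y\gamma}-T_x^{<|\beta|}K_\mu*N_{x\beta}\Big)\,.
\]
Since $|\gamma|\leq|\beta|$ in the sum, this is a limit of polynomials of degree $<|\beta|$, and so is one itself.

\step{2}{algebraic properties}
Uniqueness gives transitivity, because $\Gr$ is closed under composition. For $\beta=\delta_\n$, equation \eqref{defpi} is the binomial expansion of $(\cdot-x)^\n-(\cdot-y)^\n$. As no $\pi^{(\m)}$ has a constant term, this gives the formula for $\Gamma^\gamma_{\delta_\n}$.

Next we show by induction on the order that $\pi^{(\n)}_\beta=0$ unless $[\beta]\geq0$ or $\beta$ is some $\delta_\m$. If this holds for the factors in \eqref{product}, then
\[
\textstyle[\beta]-[\gamma]=\sum_i([\beta_i]+1)\geq0\,.
\]
So the right-hand side of \eqref{defpi} vanishes for all other $\beta$, as claimed. If $[\beta]=[\gamma]$, the same identity shows that $\beta$ arises from $\gamma$ by exchanging some $\delta_{\n_i}$ for $\delta_{\m_i}$. Hence $\beta$ is populated whenever $\gamma$ is populated and $\Gamma_\beta^\gamma\neq0$. This completes (M2).

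By (M1) and \eqref{pde}, $\Pi^-_{x\beta}-L\Pi_{x\beta}$ is always a polynomial of degree $\leq|\beta|-2$. So the second part of (M3) follows from the first and from triangularity.

\step{3}{three-point argument}
Let $\lambda=|x-y|>0$. We claim that $\|\pi^{(\n)}_\beta\|_p\lesssim\lambda^{\br\beta-|\n|}$. By \eqref{product}, additivity and H\"older's inequality, this implies \eqref{estGamma}. Arguing by induction on the order, we may therefore use \eqref{estGamma} on the right of \eqref{defpi}.

Choose a smooth $\psi^\n$ supported in $B(0,1)$ with $\int\psi^\n(v)v^\m\,dv=1_{\m=\n}$ for $|\m|<|\beta|$. Test \eqref{defpi} with $\lambda^{-D}\psi^\n((\cdot-y)/\lambda)$, which is supported in $B(y,\lambda)\subset B(x,2\lambda)$. The left-hand side gives $\lambda^{|\n|}\pi^{(\n)}_\beta$. By \eqref{estPiTest}, each term on the right is $\lesssim\lambda^{\br\beta}$ in $L^p$. This proves the claim.
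\end{proof}

The identity $\Pi_{x\beta}(y)=\sum_\gamma(\Gamma_{xy})_\beta^\gamma\Pi_{y\gamma}(y)$ shows that $\|\Pi_{x\beta}(y)\|_p$ grows at most polynomially in $y$. Thus $\Pi_{x\beta}$ is almost surely tempered. Decompose a Schwartz function $\varphi$ over dyadic annuli and apply \eqref{estPiTest} at the scales $2^j\lambda$, $j\geq0$. This gives
\begin{equation}\label{estSchwartz}
\big\|\Pi_{x\beta}\big(\lambda^{-D}\varphi((\cdot-x)/\lambda)\big)\big\|_p\lesssim\lambda^{\br\beta}\,,
\end{equation}
with a constant bounded by a Schwartz seminorm of $\varphi$. The choice $\varphi=\Psi_1(-\,\cdot)$ is \eqref{estPi}.

\subsection{Uniqueness of the counterterms}

\begin{proposition}[Uniqueness]\label{prop:unique}
If counterterms $\tilde c$ and a model $(\tilde\Pi,\tilde\Pi^-,\tilde\Gamma)$ have the properties stated in Theorem~\ref{thm:main}, then $\tilde c=c$.
\end{proposition}

\begin{proof}
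Let $[\beta]\geq0$, $f=\tilde\Pi_{x\beta}-\Pi_{x\beta}$ and $\lambda=\sqrt[4]t$. From (M3), \eqref{estPi} and \eqref{estGamma} we get $\|f_t(y)\|_p\lesssim\lambda^{\br\beta}(1+|x-y|/\lambda)^{\br\beta-\alpha}$. The semigroup property then gives
\begin{equation}\label{liouville}
\|\partial^\n f_t(x)\|_p\lesssim\lambda^{\br\beta-|\n|}\quad\text{for all }t>0\,.
\end{equation}
If $Lf=0$, then $\hat f$ is supported at the origin, so $f$ is a polynomial and $f_t=f$. By \eqref{H1} and \eqref{H2}, $\br\beta$ is not an integer. Sending $t$ to $0$ or to $\infty$ in \eqref{liouville} then yields $f=0$.

Suppose that $\tilde c^{(m)}_\tau\neq c^{(m)}_\tau$, with $\#\tau$ minimal and then $m$ maximal. By induction and the previous paragraph, $\tilde\Pi_x$ and $\Pi_x$ agree at all orders below $\#\tau$. For $\beta=\tau+m\delta_\0$, which has $[\beta]\geq0$, the hierarchy gives $Lf=c^{(m)}_\tau-\tilde c^{(m)}_\tau$. But $|\beta|<2$ by \eqref{supp}, so \eqref{liouville} shows that $(Lf)_t(x)\to0$ as $t\to\infty$. This is a contradiction.
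\end{proof}

\section{Convergence and pathwise bounds}\label{sec:conv}

We restore $\ve$. Define $\Fe^\ve_\mu$, $\ell^\ve_\mu$, $N_x^\ve$ and $u^\ve_\mu$ as before, from the noise $\xi_\ve$ and the nonlinearity of \eqref{macro}. Since $K_\mu=\mu^{2-D}K_1(\cdot/\mu)$, they are rescalings of the objects for $\ve=1$ at scale $\mu/\ve$. For instance,
\[
\Fe_\mu^{\ve,\tau,m}[\phi_1(\cdot/\ve),\dots,\phi_m(\cdot/\ve)]=\ve^{|\tau|-2-m\alpha}\,\Fe^{\tau,m}_{\mu/\ve}[\phi_1,\dots,\phi_m](\cdot/\ve)\,.
\]
Hence \eqref{estLoc}, \eqref{estF}, \eqref{estu}, \eqref{estN} and \eqref{estJet} hold for $\mu\geq\ve$, and \eqref{estSchwartz} holds for all $\lambda$. Each acquires a factor $\ve^{\kappa h(\tau)}$ or $\ve^{\kappa h(\beta)}$.

\begin{proposition}[Convergence at fixed base points]\label{prop:conv}
Let $\ve\to0$ along a sequence, and suppose that $\xi_\ve(\psi)$ converges in probability for every $\psi\in C_c^\infty$. Then $\Pi^\ve_{x\beta}(\varphi)$ and $(\Gamma^\ve_{xy})_\beta^\gamma$ converge in every $L^p$, for all $x,y,\beta,\gamma$ and all Schwartz functions $\varphi$.
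\end{proposition}

\begin{proof}
In this proof, convergence means convergence in every $L^p$.

\step{1}{the effective force}
We show by induction on $(\tau,m)$ that $\Fe^{\ve,\tau,m}_\mu(\psi;\phi)$ converges for all $\mu>0$ and all deterministic $\psi,\phi$. For $\tau=0$ this follows from the hypothesis and the uniform moment bounds. If $h(\tau)>0$, the limit is zero because of the factor $\ve^{\kappa h(\tau)}$. Let $\tau\neq0$ and $h(\tau)=0$.

By \eqref{flow}, Lemma~\ref{lem:random} and the induction hypothesis, $\dot\Fe^\ve_\sigma(\psi;\phi)$ and $\dot\ell^\ve_\sigma$ converge for every $\sigma>0$. For $\ve\leq\nu\leq\mu$, \eqref{estLoc} gives
\begin{equation}\label{approx}
\Fe_\mu^\ve(\psi;\phi)=\int_\nu^\mu\dot\Fe^\ve_\sigma(\psi;\phi)\,d\sigma+\ell^\ve_\nu\,\Mo(\psi;\phi)+O(\nu^{\varrho+\theta})
\end{equation}
in $L^p$, uniformly in $\ve$. Here $\varrho+\theta>0$ by \eqref{positive}. For fixed $\nu$ the integral converges, by \eqref{estF} and dominated convergence. If $\varrho<0$, then $\ell_\nu^\ve$ converges for the same reason, by \eqref{ell}. If $\varrho=0$ it equals one, and if $\varrho>0$ it is $O(\nu^\varrho)$. So the left-hand side of \eqref{approx} is a convergent sequence plus an error that vanishes with $\nu$, uniformly in $\ve\leq\nu$. It is therefore Cauchy.

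\step{2}{the model}
We show by induction on $\#\beta$ that $N^\ve_{x\beta}(\psi)$ and $u^\ve_{\mu\beta}(y)$ converge, for all $\psi\in C_c^\infty$, $\mu>0$ and $y$. For the former, use \eqref{key}, Step~1 and Lemma~\ref{lem:random}. For the latter, use \eqref{defu}. The integral there converges by dominated convergence. For $|\n|<|\beta|$ and $\ve\leq\nu\leq\mu$, \eqref{estJet} gives
\[
\partial^\n K_\mu*N^\ve_{x\beta}(x)=\int_\nu^\mu\partial^\n\dot K_\sigma*N^\ve_{x\beta}(x)\,d\sigma+O(\nu^{\br\beta-|\n|})\,,
\]
so the Taylor coefficients are Cauchy as in Step~1.

It follows that $\Pi^\ve_{x\beta}(\psi)=u^\ve_{1\beta}(\psi)+N^\ve_{x\beta}(\check K_1*\psi)$ converges. By \eqref{estSchwartz} and density, this extends to Schwartz functions. Finally, testing \eqref{defpi} as in the three-point argument shows inductively that $\pi^{(\n),\ve}_\beta$ converges, and hence so does $\Gamma^\ve_{xy}$.
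\end{proof}

\begin{proposition}[Kolmogorov argument]\label{prop:kolm}
Let $\Pi_x$ and $\Gamma_{xy}\in\Gr$ be random, and suppose that transitivity and $\Gamma_{xy}\Pi_y=\Pi_x$ hold almost surely for each choice of base points. Assume \eqref{estSchwartz} and $\|(\Gamma_{xy})_\beta^\gamma\|_p\lesssim|x-y|^{\br\beta-\br\gamma}$ for all small $\kappa$. Define $\Pi^-$ by \textup{(M1)} and \eqref{pde}. Then $(\Pi,\Pi^-,\Gamma)$ has a modification, continuous in the base points, whose norms in \textup{(M4)} have all moments.

If a sequence satisfies these hypotheses uniformly and converges as in Proposition~\ref{prop:conv}, then it converges in these norms in every $L^p$.
\end{proposition}

\begin{proof}
Fix $\beta$ and $\eta$, and regard $\Gamma$ as a matrix indexed by $I_\beta$, of size $M$. Choose $\eta'>0$ with $(M+1)\eta'\leq\eta$ and smaller than the least positive difference $\varsigma$ of homogeneities in $I_\beta$. For $j\geq0$ and $v\in\Lambda_j\coloneqq4^{-j}\ZZ\times2^{-j}\ZZ^d$, let $Y_{jv}$ be the supremum of
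\[
2^{j(|\gamma|-|\gamma'|)}|(\Gamma_{vv'})_\gamma^{\gamma'}|\,,\qquad2^{j|\gamma|}|\Pi_{v\gamma t}(x)|\,,\qquad2^{j(|\gamma|-2)}|L\Pi_{v\gamma t}(x)|\,.
\]
The supremum runs over $\gamma,\gamma'\in I_\beta$, over $\sqrt[4]t\in[2^{-j-1},2^{-j}]$, and over $v'\in\Lambda_j$ and $x$ in $B(v,C2^{-j})$, with $C=C(d)$ large. Derivatives of $\Psi_t(x-\cdot)$ in $x$ and $t$ are again rescaled Schwartz functions. So \eqref{estSchwartz} and Sobolev embedding in $(x,t)$ give $\|Y_{jv}\|_p\lesssim2^{j\eta'/2}$, once $\kappa$ is small enough. Consequently, for large $p$,
\[
Y^p\coloneqq\sum_{j\geq0}\sum_{v\in\Lambda_j}\big(2^{-j\eta'}(1+|v|)^{-\eta'}Y_{jv}\big)^p
\]
has finite expectation.

Let $x,y\in\bigcup_i\Lambda_i$ with $|x-y|\leq2^{1-j}$, and let $x_i,y_i$ be nearest points in $\Lambda_i$. Then
\[
\Gamma_{xy}=\cdots\Gamma_{x_{j+1}x_j}\,\Gamma_{x_jy_j}\,\Gamma_{y_jy_{j+1}}\cdots
\]
is a finite product, with at most two factors at each level $i\geq j$. Conjugate it by the diagonal matrix $(2^{j|\gamma|})_\gamma$. A factor of level $i$ becomes the identity plus a strictly triangular matrix of size $\lesssim Y(1+|x|)^{\eta'}2^{i\eta'}2^{-(i-j)\varsigma}$. These sizes are summable in $i$, and any product of $M$ strictly triangular matrices vanishes. Therefore
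\[
|(\Gamma_{xy})_\gamma^{\gamma'}|\lesssim2^{-j(|\gamma|-|\gamma'|)}\big(1+Y(1+|x|)^{\eta'}2^{j\eta'}\big)^M\,.
\]
For small $\eta'$, this bound and transitivity show that $\Gamma$ extends continuously to all base points. The extension is a modification, as $\Gamma$ is continuous in probability. We set $\Pi_x=\Gamma_{x0}\Pi_0$. The bound controls $\|\Gamma\|_\beta$. Through $\Pi_{x\beta t}(x)=\sum_\gamma(\Gamma_{xx_j})_\beta^\gamma\Pi_{x_j\gamma t}(x)$, and the same identity for $L\Pi$, it also controls $\|\Pi\|_\beta$ and $\|\Pi^-\|_\beta$.

For two members of a sequence, form $Y$ from their differences. It tends to zero in $L^p$ by dominated convergence. Telescoping the products above bounds the norms of the differences by this quantity times a polynomial in the two individual $Y$'s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:force}, \ref{prop:Pi} and~\ref{prop:Gamma}, together with \eqref{estSchwartz} and \eqref{scaling}, give the estimates and all identities for fixed base points. Proposition~\ref{prop:kolm} gives (M4). Its modification $\Pi_x=\Gamma_{x0}\Pi_0$ is continuous in $x$ with values in $C^\infty$, so the identities extend almost surely from $\bigcup_j\Lambda_j$ to all base points. Uniqueness is Proposition~\ref{prop:unique}.
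\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $(e_i)$ be the Hermite functions on $\RR^{1+d}$. It suffices to consider sequences $\ve\to0$, since any two can be interlaced.

Suppose first that $\xi_\ve$ converges in probability, so that Proposition~\ref{prop:conv} applies. By \eqref{estSchwartz}, the limits of $\Pi^\ve_{x\beta}(e_i)$ grow at most polynomially in $i$, in $L^p$ and hence almost surely. They thus define random tempered distributions $\Pi_{x\beta}$. The bounds and the identities (M1)--(M3) pass to the limit, with $\Pi^-$ given by (M1) and \eqref{pde}. By Proposition~\ref{prop:kolm}, the limit is a model and the convergence holds in the norms (M4).

If $\xi_\ve$ converges only in law, apply Skorokhod's representation theorem to $(\xi_\ve(e_i))_i\in\RR^\NN$. This yields copies of $\xi_\ve$ whose coefficients converge almost surely. By \eqref{sg}, $\|\xi_\ve(\varphi)\|_2\lesssim\|\varphi\|_{\dot H^{-s}}$ uniformly in $\ve$, so the copies converge in probability on every test function. The hypotheses concern only the law of $\xi_\ve$, and the model is a measurable function of $\xi_\ve$. The first case therefore gives convergence in law.

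Setting $z_k=0$ for all $k>\kk$ is an algebra homomorphism. It commutes with \eqref{force}, with the choice of counterterms, and with \eqref{defPi} and \eqref{defpi}. So for every $\ve$, the components with $h(\beta)=h(\gamma)=0$ are the model of the $\Phi^{\kk+1}_d$ equation. For $h(\beta)>0=h(\gamma)$, the limits vanish by \eqref{estSchwartz} with its factor $\ve^{\kappa h(\beta)}$, by \eqref{estGamma}, and by (M1) and \eqref{pde}.
\end{proof}

\appendix

\section{Analytic ingredients}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
By rescaling, assume $\lambda=1$. Multiply $g_i$ by a cutoff that equals one on the relevant neighbourhood of the support of $\psi$. Expand the result in the real Fourier basis $(f_j)_{j\in\ZZ^{1+d}}$ of a box of bounded size. The series converges uniformly, so
\[
A(\psi;g)=\sum_{j_1,\dots,j_m}\hat g_1(j_1)\cdots\hat g_m(j_m)\,A(\psi;f_{j_1},\dots,f_{j_m})\,.
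\]
Write $\|j\|$ for the Euclidean norm. For some $r$, the last factor is $\lesssim C_0\prod_i(1+\|j_i\|)^r$ in $L^{2p}$. Integration by parts gives $\|\hat g_i(j)\|_{2mp}\lesssim C_i(1+\|j\|)^{-r-d-2}$. H\"older's inequality proves the bound, and dominated convergence proves the second statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Let $(\chi_v)$ be a smooth partition of unity made of translates of one function supported in a ball of radius $\mu$. Let $\psi$ and $\phi_i$ be given at scale $\lambda$. The $\phi_i$ are also backgrounds at scale $\mu$. Each $\chi_v\psi$ is $O((\mu/\lambda)^D)$ times a test function at scale $\mu$, and $O((\lambda/\mu)^D)$ of them are non-zero. Summing gives the first claim. In case (a), only $O(1)$ terms contribute.

In case (b), expand around the centre $v$ of the ball:
\[
\phi_i(y)=\phi_i(v)+\sum_{j=1}^d\partial_j\phi_i(v)(y-v)_j+\tilde\phi_i(y)\,.
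\]
Multiplying by a cutoff at scale $\mu$ does not change $A(\chi_v\psi;\cdot)$. It turns the three parts into backgrounds at scale $\mu$, times factors $O(1)$, $O(\mu/\lambda)$ and $O((\mu/\lambda)^2)$ respectively. In the multilinear expansion of $A(\chi_v\psi;\phi)$, the terms of size $1$ and $\mu/\lambda$ vanish by hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sg}]
Let first $Y$ be a centred polynomial in finitely many $\zeta(\varphi_i)$, and put $S=\|\partial Y/\partial\zeta\|_{\dot H^{-s}}$. For $p=4,8,\dots$, applying \eqref{sg} to $Y^{p/2}$ gives
\[
\|Y\|_p^p\lesssim\|Y\|_{p/2}^p+\|Y\|_p^{p-2}\|S\|_p^2\,.
\]
By Young's inequality and induction, $\|Y\|_p\lesssim\|S\|_p$ for $p=2,4,8,\dots$

Next, let $f$ be supported in a ball of radius $\lesssim\lambda$. Splitting the frequency integral at $|q|=1/\lambda$ and using $0<2s<D$, we find
\[
\|f\|^2_{\dot H^{-s}}\lesssim\lambda^{2s}\|f\|_{L^2}^2+\lambda^{2s-D}\|f\|^2_{L^1}\lesssim\lambda^{2s}\|f\|_{L^2}^2\,.
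\]

Now let $X(\zeta)=\Fe_\mu^{\tau,m}(\psi;\phi)$, with $\psi$ and $\phi$ at scale $\lambda$. Take a non-negative partition of unity $(\chi_v)$ at a scale $\sigma\leq1$, and set $Pf=\sum_v\chi_v\int\chi_vf/\!\int\chi_v$. The operator $P$ is a self-adjoint contraction of $L^2$. The variable $X(P\zeta)$ is a polynomial in finitely many $\zeta(\chi_v)$. Its derivative is $P$ applied to $w\mapsto(\Dw X)(P\zeta)$, and is supported in a ball of radius $\lesssim\lambda$. The two bounds above and Minkowski's inequality give
\[
\|X(P\zeta)-\EE X(P\zeta)\|_p\lesssim\lambda^{s+D/2}\sup_w\|(\Dw X)(P\zeta)\|_p\,.
\]
By Assumption~\ref{ass}, $\sup_y\|P\zeta(y)-\zeta(y)\|_q\to0$ for every $q$ as $\sigma\to0$. Both $X$ and $\Dw X$ are built from finitely many products and convolutions with integrable kernels, so both sides converge to their values at $\zeta$. Since $s+D/2=D+\alpha-2$, the lemma follows.
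\end{proof}

\end{document}
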